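# Equality of Level-3 Streams: A Dichotomy over Linear Groups

Claude

*Autonomous unpublished manuscript*

## Abstract

A level-3 stream is generated by finitely many word substitutions that are composed with one another at every step. Sénizergues proved that equality of such streams is decidable when their values are numbers. To our knowledge, nothing was known for noncommuting values.

We settle the problem for every finitely generated linear group of values. Equality is decidable if the group is virtually nilpotent, and is $\Pi^0_1$-complete otherwise. In particular, it is undecidable over the free group of rank two, even when one stream is constant and the update rules of the other are fixed.

The proof represents sets of counter values by automorphisms of a free group and combines them by composition alone. It does not cover values in a free monoid, and that case remains open.

## 1 Introduction

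Deciding whether two recursive definitions produce the same stream is a basic task in reasoning about infinite data. Its difficulty depends on what a definition may store between steps. Fratani and Sénizergues [11, 20] organize such definitions into *levels*. At level 2, a definition stores words and concatenates them. At level 3, it stores substitutions and composes them.

At level 2, equality is decidable for words [9, 10], and the algebraic method behind this also handles values in a free group [19]. At level 3, Sénizergues [20, 21] proved decidability for integer and rational values. We ask which groups of values admit a decision procedure at level 3.

### 1.1 Hilbert's Method and Counter Machines

**A level-2 stream.** The Fibonacci words satisfy
$$u(0)=x,\quad v(0)=y,\qquad u(n+1)=u(n)v(n),\quad v(n+1)=u(n).$$
If $x$ and $y$ are replaced by matrices, each step becomes a polynomial map. Hilbert's basis theorem then reduces infinitely many equalities to finitely many. This method goes back to the proofs of Ehrenfeucht's conjecture [1, 13].

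**A level-3 stream.** Take the substitutions $g\colon x\mapsto xy$, $p\colon y\mapsto x$ and $e\colon x\mapsto\varepsilon$, each fixing the other letter. Put
$$c(0)=g,\quad f(0)=\mathrm{id},\qquad c(n+1)=g\circ c(n),\quad f(n+1)=e\circ c(n)\circ p\circ f(n).$$
Then $f(n)(y)=y^{n!}$. If only the numbers of letters matter, each substitution can be replaced by its incidence matrix, and Hilbert's method applies again.

**Problem with Hilbert's method.** Incidence matrices forget the order of letters. Over a free group, the finiteness property on which the method rests is false for substitutions (Proposition 2.1).

**Problem with existing reductions.** Boiret, Piórkowski and Schmude [6] prove undecidability for register automata that substitute into polynomials. Xiao and Sun [24] prove it for trees generated by recursion schemes of order four. In these models, an input or a branch can supply a candidate to be checked. A stream definition has no such choice, since it repeats one update forever.

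### 1.2 Challenges and Our Approach

Three questions have to be answered.

1. How can a recurrence that never inspects its registers follow the branches of a program?
2. How can it do so when its only operation is composition?
3. Which groups can detect the outcome?

Write $\mathrm{Eq}(G)$ for the equality problem for level-3 streams with values in $G$, defined in §3.

**Theorem 1.1 (Dichotomy).** *Let $G$ be a finitely generated linear group over any field. If $G$ is virtually nilpotent, then $\mathrm{Eq}(G)$ is decidable. Otherwise $\mathrm{Eq}(G)$ is $\Pi^0_1$-complete.*

The lower bound uses one fixed set of update rules over twelve letters, and the same rules serve for all the groups. The boundary between decidable and undecidable is the same for finitely generated solvable groups (Corollary 7.2).

**Outline.** §2 explains the main ideas, and §3 defines level-3 streams. §4 introduces indicators and their combination rules. §5 proves the lower bound and §6 gives the decision procedure. §7 derives the dichotomy and gives examples. §8 covers earlier work, and §9 states what remains open.

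## 2 Key Ideas

We write $gh$ for $g\circ h$, $[x,y]$ for $xyx^{-1}y^{-1}$, and $F(Y)$ for the free group on $Y$.

**Words with prescribed zeros.** In $F(a,b,z)$, put
$$w_0=b,\qquad w_i=[w_{i-1},\,za^{-i}].$$
Substitute $a^c$ for $z$ in $w_N$. If $1\le c\le N$, one commutator becomes trivial, and so does the whole word.

For other $c$, consider the normal closure of $b$ in $F(a,b)$. Its abelianization is $\mathbb Z[t^{\pm1}]$, where $t$ acts as conjugation by $a$. The class of the substituted word is
$$\prod_{i=1}^N(1-t^{c-i})\ne0 .$$
So $w_N$ vanishes at $z=a^c$ exactly when $1\le c\le N$.

A monoid is *equationally Noetherian* if every system of equations in finitely many unknowns is equivalent over it to a finite subsystem.

**Proposition 2.1.** *The endomorphism monoid of a free group of rank at least three is not equationally Noetherian.*

*Proof.* Consider the equations $E\,T^c\,P=O$ for $c\ge1$, in the unknowns $E,T,P,O$. Let $E$ send $z$ to $1$ and let $T$ send $z$ to $za$, both fixing the other generators. Let $P$ send every generator to $w_N$, and let $O$ send every generator to $1$. This assignment satisfies exactly the equations with $c\le N$. ∎

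**Storing a set of counter values.** We regard an object containing the letters $z_1,z_2$ as a function of $c\in\mathbb Z^2$, evaluated by $z_j\mapsto a^{c_j}$. For each control state of a two-counter machine, we keep one such object. It is nontrivial at $c$ when the machine is in that state with counters $c$.

All instructions are then executed at every step. An instruction that the machine does not take contributes a trivial factor, so the recurrence never has to learn which branch was taken.

**A growing window.** A word such as $w_N$ has only finitely many zeros, so it tests a counter correctly only in a bounded range. We keep the objects correct in a square that grows by one at each step. Incorrect values can enter this square only at its border, which we clear at every step.

**Using only composition.** Our objects are automorphisms of one free group. Composition acts as disjoint union, conjugation as translation, and a commutator as intersection. Triviality follows from the group laws. Nontriviality is certified by $3\times3$ elementary matrices, following Ben-Or and Cleve [5].

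## 3 Level-3 Streams

A *recurrence* over a monoid $S$ has registers $h_1,\dots,h_k$ with initial values $h_i(0)\in S$. Each register has an update rule
$$h_i(n+1)=h_{i_1}(n)\cdots h_{i_r}(n)\qquad(r\ge1).$$
A constant is a register with the rule $h(n+1)=h(n)$.

**Definition 3.1.** A *level-3 stream* over a monoid $M$ is given by a finite alphabet $X$, a recurrence over $\mathrm{End}(X^*)$, a letter $x_0\in X$, and a homomorphism $\pi\colon X^*\to M$. Its $n$th element is
$$s(n)=\pi\bigl(h_1(n)(x_0)\bigr).$$

Sénizergues [21] studies this form of definition and relates it to pushdown automata of level 3. All our statements concern Definition 3.1 itself.

Fix a finitely generated group $G$. The problem $\mathrm{Eq}(G)$ asks whether two given level-3 streams over $G$ agree at every $n$. Each $\pi(x)$ is given as a word in the generators of $G$ and their inverses.

The next lemma lets us use inverses in update rules.

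**Lemma 3.2.** *Let $g_1(n),\dots,g_k(n)\in\mathrm{Aut}(F(Y))$, with $Y$ finite. Suppose that each $g_i(n+1)$ is a fixed group word in $g_1(n),\dots,g_k(n)$ and constant automorphisms. For $y\in Y$ and a homomorphism $\pi\colon F(Y)\to G$, the sequence $\pi(g_1(n)(y))$ is effectively a level-3 stream over $2|Y|$ letters.*

*Proof.* Make each constant, including the identity, a register. For every register, add a second one holding its inverse, updated by the inverse word. All rules are now products of registers.

Let $X=Y\cup\bar Y$, and let $\rho\colon X^*\to F(Y)$ send $y$ to $y$ and $\bar y$ to $y^{-1}$. For each initial value $g$, choose $\tilde g\in\mathrm{End}(X^*)$ with $\rho\tilde g=g\rho$. Composition preserves this relation. So the same rules, with the lifted initial values and the output map $\pi\rho$, generate the sequence. ∎

## 4 Indicators

This section defines the automorphisms that represent sets of counter values and proves their combination rules.

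### 4.1 Evaluation at a Point

Put
$$F=F(a,z_1,z_2,b_1,b_2,b_3),\qquad F_0=F(a,b_1,b_2,b_3).$$
Let $B$ and $B_0$ be the normal closures of $\{b_1,b_2,b_3\}$ in $F$ and $F_0$. An *indicator* is an automorphism of $F$ that fixes $a,z_1,z_2$ and maps $B$ onto $B$. Indicators form a group.

For $c=(c_1,c_2)\in\mathbb Z^2$, let $\mathrm{ev}_c\colon F\to F_0$ send $z_j$ to $a^{c_j}$ and fix the other generators. Its kernel is the normal closure of the two elements $z_ja^{-c_j}$, which every indicator fixes. Hence an indicator $h$ induces a unique automorphism $h_c$ of $F_0$ with
$$h_c\,\mathrm{ev}_c=\mathrm{ev}_c\,h .$$
The map $h\mapsto h_c$ is a group homomorphism. Each $h_c$ fixes $a$ and preserves $B_0$.

The group $B_0$ is free on the elements $a^kb_ia^{-k}$. Its abelianization is therefore a free module over $R=\mathbb Z[t^{\pm1}]$ with basis $\bar b_1,\bar b_2,\bar b_3$, where $t$ acts as conjugation by $a$.

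Since $h_c$ fixes $a$, it acts $R$-linearly on this module. Let $M_c(h)\in GL_3(R)$ be its matrix, whose $i$th column is the image of $\bar b_i$. The map $M_c$ is also a homomorphism.

For $i\ne j$, let $E_{ij}(r)$ be the identity matrix with $r$ added at position $(i,j)$. Call $r\in R$ *admissible* if it is a product of factors $t^k-1$ with $k\in\mathbb Z\setminus\{0\}$.

**Definition 4.1.** An indicator $h$ is *off* at $c$ if $h_c=\mathrm{id}$. It is *on* at $c$ if $M_c(h)=E_{21}(r)$ for some admissible $r$.

These two cases exclude each other, but an indicator may be neither on nor off at a point.

### 4.2 Combination of Indicators

We use the following automorphisms of $F$. Each fixes the generators that are not mentioned, and $d$ ranges over $\mathbb Z^2$.
$$u\colon b_1\mapsto b_1b_2,\qquad v_j\colon b_2\mapsto z_jb_2z_j^{-1},\qquad \sigma\colon b_1\leftrightarrow b_3,\qquad \tau\colon b_2\leftrightarrow b_3,$$
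$$T_d\colon\ z_1\mapsto z_1a^{d_1},\quad z_2\mapsto z_2a^{d_2}.$$
The automorphisms $u,v_j,\sigma,\tau$ are indicators. For indicators $g$ and $h$, define
$$\nu_j=[v_j,u],\qquad \mathrm{sh}_d(h)=T_{-d}\,h\,T_d,\qquad g\wedge h=[\sigma g\sigma^{-1},\ \tau h\tau^{-1}].$$
These are again indicators. Iterated uses of $\wedge$ are bracketed from the left.

**Lemma 4.2 (Test).** *The indicator $\nu_j$ is off at $c$ if $c_j=0$, and on at $c$ otherwise.*

*Proof.* If $c_j=0$, then $(v_j)_c=\mathrm{id}$, so $(\nu_j)_c=\mathrm{id}$. In general, $M_c(v_j)=\mathrm{diag}(1,t^{c_j},1)$ and $M_c(u)=E_{21}(1)$. Therefore
$$M_c(\nu_j)=E_{21}(t^{c_j})\,E_{21}(-1)=E_{21}(t^{c_j}-1).\qquad∎$$

**Lemma 4.3 (Translation).** *We have $(\mathrm{sh}_d\,h)_c=h_{c-d}$.*

*Proof.* Since $\mathrm{ev}_c\,T_d=\mathrm{ev}_{c+d}$,
$$\mathrm{ev}_c\,T_{-d}\,h\,T_d=\mathrm{ev}_{c-d}\,h\,T_d=h_{c-d}\,\mathrm{ev}_{c-d}\,T_d=h_{c-d}\,\mathrm{ev}_c.\qquad∎$$

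**Lemma 4.4 (Disjoint Union).** *A product of indicators that are all off at $c$ is off at $c$. If one factor is on at $c$ and the others are off, the product is on at $c$.*

*Proof.* The map $h\mapsto h_c$ is a homomorphism. ∎

**Lemma 4.5 (Intersection).** *If $g$ or $h$ is off at $c$, then $g\wedge h$ is off at $c$, with no condition on the other argument. If both are on at $c$, then so is $g\wedge h$.*

*Proof.* In the first case, $(g\wedge h)_c$ is a commutator with the identity. In the second, let $M_c(g)=E_{21}(r)$ and $M_c(h)=E_{21}(r')$. Then
$$M_c(g\wedge h)=[E_{23}(r),E_{31}(r')]=E_{21}(rr'),$$
and $rr'$ is admissible. ∎

Let $e_1,e_2$ be the unit vectors of $\mathbb Z^2$, and put $\nu_{j,i}=\mathrm{sh}_{ie_j}(\nu_j)$. By Lemmas 4.2 and 4.3, $\nu_{j,i}$ is off where $c_j=i$ and on everywhere else.

## 5 Undecidability

We first build a recurrence that follows a counter machine. We then read its outcome in a group.

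### 5.1 Counter Machines

A *two-counter machine* has a finite set of states, including $q_0$ and $q_f$. The state $q_f$ has no transition. Every other state $q$ has either one transition $(q,\mathsf{inc}_j,q')$, or two transitions $(q,\mathsf{dec}_j,q')$ and $(q,\mathsf{zero}_j,q'')$, for some $j\in\{1,2\}$.

A configuration is a pair $(q,c)$ with $c\in\mathbb N^2$. The instructions act as follows.

- $\mathsf{inc}_j$ adds $e_j$ to $c$.
- $\mathsf{dec}_j$ requires $c_j>0$ and subtracts $e_j$.
- $\mathsf{zero}_j$ requires $c_j=0$ and leaves $c$ unchanged.

At most one transition applies to each configuration.

By Minsky [16], there is a machine for which the set
$$H=\{\,m\in\mathbb N : \text{the run from }(q_0,(m,0))\text{ reaches }(q_f,(0,0))\,\}$$
is $\Sigma^0_1$-complete. Fix this machine and an input $m$. Let $\gamma(n)$ be the configuration after $n$ steps, undefined once the run has ended. Both counters of $\gamma(n)$ are at most $m+n$.

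### 5.2 The Recurrence

There are registers $N_j$ and $Z_j$ for $j=1,2$, and a register $S_q$ for each state $q$. The first four are defined by
$$N_j(0)=\nu_{j,m+2},\qquad N_j(n+1)=\mathrm{sh}_{e_j}N_j(n),$$
$$Z_j(0)=\bigwedge_{i=1}^{m+1}\nu_{j,i},\qquad Z_j(n+1)=Z_j(n)\wedge N_j(n).$$
We abbreviate
$$W(n)=N_1(n)\wedge\mathrm{sh}_{e_1}N_1(n)\wedge N_2(n)\wedge\mathrm{sh}_{e_2}N_2(n).$$

By induction, $N_j(n)=\nu_{j,m+n+2}$. Lemma 4.5 then gives two facts.

- **(Z)** $Z_j(n)$ is on where $c_j=0$, and off where $1\le c_j\le m+n+1$.
- **(W)** $W(n)$ is off where some coordinate equals $m+n+2$ or $m+n+3$, and on elsewhere.

The initial values of the remaining registers are
$$S_{q_0}(0)=\bigwedge_{\substack{0\le i\le m+2\\ i\ne m}}\nu_{1,i}\ \wedge\bigwedge_{1\le i\le m+2}\nu_{2,i},\qquad S_q(0)=\mathrm{id}\quad(q\ne q_0).$$
Each transition $\delta$ has a contribution $C_\delta(n)$:

| Transition $\delta$ | Contribution $C_\delta(n)$ |
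|---|---|
| $(q,\mathsf{inc}_j,q')$ | $\nu_j\wedge\mathrm{sh}_{e_j}S_q(n)$ |
| $(q,\mathsf{dec}_j,q')$ | $\mathrm{sh}_{-e_j}S_q(n)$ |
| $(q,\mathsf{zero}_j,q')$ | $Z_j(n)\wedge S_q(n)$ |

The update rule is
$$S_{q'}(n+1)=W(n)\wedge\prod_{\delta\text{ with target }q'}C_\delta(n),$$
where the product is taken in any fixed order, and the empty product is $\mathrm{id}$.

Every update rule is a group word in registers and constants. Only the initial values depend on $m$.

**Lemma 5.1 (Simulation).** *Let $n\ge0$, let $q$ be a state, and let $c\in\{0,\dots,m+n+2\}^2$. Then $S_q(n)$ is on at $c$ if $\gamma(n)=(q,c)$, and off at $c$ otherwise.*

*Proof.* For $n=0$, apply Lemma 4.5 to the initial values. Assume the claim for $n$, and put $\ell=m+n$. Fix a state $q'$ and a point $c\in\{0,\dots,\ell+3\}^2$.

Suppose first that some coordinate of $c$ is at least $\ell+2$. By (W), $W(n)$ is off at $c$, and hence so is $S_{q'}(n+1)$. This is the required outcome, because the counters of $\gamma(n+1)$ are at most $\ell+1$.

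Now suppose that $c\in\{0,\dots,\ell+1\}^2$, so that $W(n)$ is on at $c$. Call a transition $\delta$ with target $q'$ *active* if it leads from $\gamma(n)$ to $(q',c)$. We show that $C_\delta(n)$ is on at $c$ when $\delta$ is active, and off otherwise.

- Let $\delta=(q,\mathsf{inc}_j,q')$. If $c_j=0$, then $\delta$ is inactive and $\nu_j$ is off. If $c_j>0$, then $\nu_j$ is on, and $\delta$ is active exactly when $\gamma(n)=(q,c-e_j)$. The induction hypothesis applies at $c-e_j$.
- Let $\delta=(q,\mathsf{dec}_j,q')$. It is active exactly when $\gamma(n)=(q,c+e_j)$. The coordinates of $c+e_j$ are at most $\ell+2$, so the induction hypothesis applies there.
- Let $\delta=(q,\mathsf{zero}_j,q')$. If $c_j>0$, then $\delta$ is inactive and $Z_j(n)$ is off by (Z). If $c_j=0$, then $Z_j(n)$ is on, and $\delta$ is active exactly when $\gamma(n)=(q,c)$. The induction hypothesis applies at $c$.

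By determinism, exactly one transition is active if $\gamma(n+1)=(q',c)$, and none is active otherwise. Lemmas 4.4 and 4.5 give the claim for $n+1$. ∎

### 5.3 Reading the Outcome

**Definition 5.2.** Elements $\alpha,\beta$ of a group $G$ form a *dilation pair* if there are

- a subgroup $U$ that contains $\beta$ and is normalized by $\alpha$,
- a field $K$ and an element $\lambda\in K^\times$ that is not a root of unity, and
- a homomorphism $\varphi\colon U\to(K,+)$,

such that $\varphi(\beta)\ne0$ and $\varphi(\alpha x\alpha^{-1})=\lambda\varphi(x)$ for all $x\in U$.

**Theorem 5.3 (Lower Bound).** *If a finitely generated group $G$ has a dilation pair, then $\mathrm{Eq}(G)$ is $\Pi^0_1$-hard. This holds even when one stream is constantly $1$, and the other has twelve letters, fixed update rules and a fixed output map.*

*Proof.* Define $\pi_0\colon F_0\to G$ by $a\mapsto\alpha$, $b_2\mapsto\beta$ and $b_1,b_3\mapsto1$. Put
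$$s(n)=\pi_0\,\mathrm{ev}_{(0,0)}\bigl(S_{q_f}(n)(b_1)\bigr)=\pi_0\bigl(S_{q_f}(n)_{(0,0)}(b_1)\bigr).$$
By Lemma 3.2, this is a level-3 stream of the stated form, and its definition is computable from $m$.

If $S_{q_f}(n)$ is off at $(0,0)$, then $s(n)=\pi_0(b_1)=1$.

Suppose that it is on at $(0,0)$. Then $S_{q_f}(n)_{(0,0)}(b_1)$ lies in $B_0$ and has class $\bar b_1+r\bar b_2$ with $r$ admissible. We have $\pi_0(B_0)\subseteq U$. The homomorphism $\varphi\pi_0$ sends $a^kb_2a^{-k}$ to $\lambda^k\varphi(\beta)$, and the other free generators of $B_0$ to zero. Hence
$$\varphi(s(n))=r(\lambda)\,\varphi(\beta).$$
This is nonzero because $\lambda$ is not a root of unity. So $s(n)\ne1$.

By Lemma 5.1, $s$ is constantly $1$ if and only if $m\notin H$. ∎

## 6 Decidability

For virtually nilpotent groups, we replace substitutions by matrices of a fixed size. We begin with the standard form of Hilbert's method [4, 21].

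**Lemma 6.1.** *Given polynomial maps $\Phi\colon\mathbb Q^k\to\mathbb Q^k$ and $P\colon\mathbb Q^k\to\mathbb Q^l$, and a point $v\in\mathbb Q^k$, one can decide whether $P(\Phi^n(v))=0$ for all $n$.*

*Proof.* Let $J_n$ be the ideal generated by the coordinates of $P\circ\Phi^i$ for $i\le n$. By Hilbert's basis theorem, $J_N=J_{N+1}$ for some $N$, which Gröbner bases find. Then $J_N$ is closed under $f\mapsto f\circ\Phi$, so it contains every $J_n$. It suffices to test $n\le N$. ∎

**Theorem 6.2 (Upper Bound).** *If $G$ is finitely generated and virtually nilpotent, then $\mathrm{Eq}(G)$ is decidable.*

*Proof.* **A representation of $G$.** The group $G$ has a normal subgroup $N$ of finite index that is finitely generated, torsion-free and nilpotent. Every such $N$ embeds in a group of upper unitriangular integer matrices [18]. Inducing to $G$ gives a faithful representation $\rho\colon G\to GL_d(\mathbb Q)$ in which $\rho(N)$ is upper unitriangular.

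In the algebra spanned by $\rho(G)$, let $J$ be the ideal generated by the matrices $\rho(x)-1$ with $x\in N$. Any product of $d$ of these matrices is zero. Since $N$ is normal, it follows that $J^d=0$. All these data depend only on $G$.

**An invariant ideal.** Take a level-3 stream with alphabet $X$ and output map $\pi$. Extend its substitutions and $\pi$ to the free group $\Gamma=F(X)$.

Let $\Delta$ be the intersection of the kernels of the finitely many homomorphisms $\Gamma\to G/N$. It has finite index, every endomorphism of $\Gamma$ maps it into itself, and $\pi(\Delta)\subseteq N$.

Let $I$ be the ideal of $\mathbb Q[\Gamma]$ generated by the elements $x-1$ with $x\in\Delta$, and put $A=\mathbb Q[\Gamma]/I^d$. Every endomorphism $h$ of $\Gamma$ preserves $I^d$. It therefore induces a linear map $L(h)$ on $A$, and $L(gh)=L(g)L(h)$.

Moreover, $\rho\pi$ maps $I$ into $J$. So it induces a linear map $\theta\colon A\to M_d(\mathbb Q)$.

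**Computing in $A$.** Schreier's method yields a transversal $T$ of $\Delta$ and a finite free basis $x_1,\dots,x_p$ of $\Delta$. It also rewrites any word as an element of $T$ times a word in this basis [15]. Let $\omega$ be the augmentation ideal of $\mathbb Q[\Delta]$. Since $\Delta$ is normal,
$$I^d=\bigoplus_{f\in T}f\,\omega^d,\qquad A=\bigoplus_{f\in T}f\cdot\mathbb Q[\Delta]/\omega^d .$$
The Magnus map $x_i\mapsto1+y_i$ identifies $\mathbb Q[\Delta]/\omega^d$ with the noncommutative polynomials in $y_1,\dots,y_p$ modulo terms of degree at least $d$ [15].

Thus $A$ has an explicit finite basis, and the coordinates of any word in that basis are computable. We can therefore compute the matrices of $\theta$ and of $L(h)$ for each initial value $h$.

**The test.** We have
$$\rho(s(n))=\theta\bigl(L(h_1(n))\,x_0\bigr).$$
The matrices $L(h_i(n))$ evolve by a fixed polynomial map. Run these maps for the two streams side by side, and apply Lemma 6.1 to the difference of the two outputs. Since $\rho$ is faithful, this decides equality. ∎

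## 7 The Dichotomy and Examples

### 7.1 Linear Groups

We use three classical results.

- A finitely generated linear group is virtually solvable or contains a free group of rank two [22].
- A solvable linear group over an algebraically closed field has a triangularizable subgroup of finite index [23].
- A finitely generated linear group has a decidable word problem [17].

**Lemma 7.1.** *A finitely generated linear group that is not virtually nilpotent has a dilation pair.*

*Proof.* Suppose first that $\alpha$ and $\beta$ freely generate a subgroup. Let $U$ be the free group on the elements $\alpha^k\beta\alpha^{-k}$. Take $K=\mathbb Q$, $\lambda=2$ and $\varphi(\alpha^k\beta\alpha^{-k})=2^k$.

Otherwise, the group has a subgroup $G_1$ of finite index that consists of upper triangular $d\times d$ matrices over some field $K$. For $j\ge1$, let $U_j$ consist of the unitriangular $x\in G_1$ with $x_{i,i+l}=0$ for all $i$ and $0<l<j$. Define homomorphisms
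$$\varphi_{ij}\colon U_j\to(K,+),\quad x\mapsto x_{i,i+j},\qquad\qquad \chi_{ij}\colon G_1\to K^\times,\quad g\mapsto g_{ii}/g_{i+j,i+j}.$$
Each $U_j$ is normal in $G_1$, and
$$\varphi_{ij}(gxg^{-1})=\chi_{ij}(g)\,\varphi_{ij}(x),\qquad \bigcap_i\ker\varphi_{ij}=U_{j+1},\qquad U_d=1.$$

Suppose that $\chi_{ij}$ has finite image whenever $\varphi_{ij}\ne0$. The common kernel $G_2$ of these characters has finite index. It satisfies $[G_2,G_2]\subseteq U_1$ and $[G_2,U_j]\subseteq U_{j+1}$. So $G_2$ is nilpotent, contrary to the hypothesis.

Hence there are $i,j$ with $\varphi_{ij}\ne0$ and $\chi_{ij}(G_1)$ infinite. This image is a finitely generated abelian group, so it contains an element $\lambda=\chi_{ij}(\alpha)$ of infinite order. Take $U=U_j$, $\varphi=\varphi_{ij}$, and any $\beta\in U_j$ with $\varphi(\beta)\ne0$. ∎

*Proof of Theorem 1.1.* The virtually nilpotent case is Theorem 6.2. In the other case, Lemma 7.1 and Theorem 5.3 give $\Pi^0_1$-hardness. Since the word problem is decidable, one can search for a position where two streams differ. So $\mathrm{Eq}(G)$ lies in $\Pi^0_1$. ∎

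### 7.2 Solvable Groups

**Corollary 7.2.** *For a finitely generated solvable group $G$, the problem $\mathrm{Eq}(G)$ is decidable if and only if $G$ is virtually nilpotent.*

*Proof.* One direction is Theorem 6.2. For the other, suppose that $G$ is not virtually nilpotent. By a theorem of Groves [12] (see also [7]), some subgroup of finite index has a linear quotient that is not virtually nilpotent. By Lemma 7.1, this quotient has a dilation pair. Lift $\alpha$ and $\beta$, take the preimage of $U$, and compose $\varphi$ with the quotient map. This gives a dilation pair in $G$, and Theorem 5.3 applies. ∎

### 7.3 Examples

| Group $G$ | Reason | $\mathrm{Eq}(G)$ |
|---|---|---|
| $\mathbb Z^k$, infinite dihedral group, Heisenberg group | virtually nilpotent | decidable |
| $F(a,b)$, $SL_2(\mathbb Z)$ | free subgroup of rank two | $\Pi^0_1$-complete |
| $\langle a,b\mid aba^{-1}=b^2\rangle$ | $K=\mathbb Q$, $\lambda=2$ | $\Pi^0_1$-complete |
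| $(\mathbb Z/2)\wr\mathbb Z$ | $K=\mathbb F_2(t)$, $\lambda=t$ | $\Pi^0_1$-complete |

## 8 Related Work

The closest work is that of Sénizergues [20, 21], who decides equality of level-3 sequences of numbers through polynomial recurrences. Theorem 6.2 extends this approach to virtually nilpotent groups. Theorem 5.3 shows that it extends to no other finitely generated linear group. Hilbert's method also underlies the decision procedures for tree-to-string transducers [19] and polynomial automata [4].

Boiret, Piórkowski and Schmude [6] test a counter for zero by evaluating a stored polynomial with prescribed roots. Our registers $Z_j$ are a group-valued version of their idea. The additions here are the simulation of all branches at once in a growing window, and its realization by composition alone. Xiao and Sun [24] prove that tree equivalence of safe recursion schemes of order at most four is $\Pi^0_1$-complete. Our proofs do not use their result.

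The use of a commutator as a conjunction is familiar from Barrington's theorem [2]. Its form with $3\times3$ elementary matrices is due to Ben-Or and Cleve [5]. Kharlampovich [14] encoded Minsky machines in solvable groups to obtain an undecidable word problem. In Theorem 1.1, by contrast, the word problem is always decidable and the undecidability comes from the recurrence. Failures of the equational Noetherian property for wreath products appear in [3], and [8] develops the general theory of that property.

## 9 Limitations and Future Work

**Free monoids.** We do not decide whether two level-3 streams of *words* are equal. This is the most natural remaining case, and our result falls short of it. An indicator is switched off by cancellation, which a free monoid lacks. Theorem 5.3 does show that the problem cannot be solved by passing to free groups and deciding the general problem there.

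**Other groups.** A torsion group has no dilation pair. Our results therefore say nothing about infinite finitely generated torsion groups.

**Complexity.** We give no complexity bound for the procedure of Theorem 6.2.

## References

1. M. H. Albert and J. Lawrence. A proof of Ehrenfeucht's conjecture. *Theoret. Comput. Sci.* 41, 1985.
2. D. A. Barrington. Bounded-width polynomial-size branching programs recognize exactly those languages in NC¹. *J. Comput. System Sci.* 38, 1989.
3. G. Baumslag, A. Myasnikov and V. Roman'kov. Two theorems about equationally Noetherian groups. *J. Algebra* 194, 1997.
4. M. Benedikt, T. Duff, A. Sharad and J. Worrell. Polynomial automata: zeroness and applications. *LICS*, 2017.
5. M. Ben-Or and R. Cleve. Computing algebraic formulas using a constant number of registers. *SIAM J. Comput.* 21, 1992.
6. A. Boiret, R. Piórkowski and J. Schmude. Reducing transducer equivalence to register automata problems solved by "Hilbert method". *FSTTCS*, 2018.
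7. E. Breuillard. On uniform exponential growth for solvable groups. *Pure Appl. Math. Q.* 3, 2007.
8. E. Daniyarova, A. Myasnikov and V. Remeslennikov. Algebraic geometry over algebraic structures II: Foundations. arXiv:1002.3562.
9. K. Culik II and I. Friš. The decidability of the equivalence problem for D0L-systems. *Inform. Control* 35, 1977.
10. K. Culik II and J. Karhumäki. Systems of equations over a free monoid and Ehrenfeucht's conjecture. *Discrete Math.* 43, 1983.
11. S. Fratani and G. Sénizergues. Iterated pushdown automata and sequences of rational numbers. *Ann. Pure Appl. Logic* 141, 2006.
12. J. R. J. Groves. Soluble groups with every proper quotient polycyclic. *Illinois J. Math.* 22, 1978.
13. V. S. Guba. Equivalence of infinite systems of equations in free groups and semigroups to finite subsystems. *Mat. Zametki* 40, 1986.
14. O. Kharlampovich. A finitely presented solvable group with unsolvable word problem. *Izv. Akad. Nauk SSSR Ser. Mat.* 45, 1981.
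15. W. Magnus, A. Karrass and D. Solitar. *Combinatorial Group Theory.* Interscience, 1966.
16. M. Minsky. *Computation: Finite and Infinite Machines.* Prentice-Hall, 1967.
17. M. O. Rabin. Computable algebra, general theory and theory of computable fields. *Trans. Amer. Math. Soc.* 95, 1960.
18. D. Segal. *Polycyclic Groups.* Cambridge University Press, 1983.
19. H. Seidl, S. Maneth and G. Kemper. Equivalence of deterministic top-down tree-to-string transducers is decidable. *J. ACM* 65, 2018.
20. G. Sénizergues. Sequences of level 1, 2, 3, …, k, …. *CSR*, 2007.
21. G. Sénizergues. Word-mappings of level 3. arXiv:2301.09966.
22. J. Tits. Free subgroups in linear groups. *J. Algebra* 20, 1972.
23. B. A. F. Wehrfritz. *Infinite Linear Groups.* Springer, 1973.
24. M. Xiao and Y. Sun. Tree equivalence of higher-order recursion schemes is undecidable. arXiv:2610.39678.
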